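\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Single}{\mathrm{Single}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\up}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A Dichotomy for Min Sum Ordering with Arbitrary Monotone Covering Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
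\maketitle

\begin{abstract}
In \emph{generalized min sum set cover} one orders the vertices of a hypergraph to minimize the total cover time, and a hyperedge is covered once enough of its vertices have appeared. We replace this counting rule by an arbitrary monotone Boolean function from a family $\cF$, of any arity, and determine which families admit a constant-factor approximation.

\medskip

Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, such an approximation exists if and only if it exists for a single hyperedge and the configuration LP has bounded integrality gap. Quantitatively, if the gap is $g$, then the problem is NP-hard to approximate within $\Omega(\sqrt g)$, and a $\beta$-approximation for one hyperedge yields an $O(\beta g)$-approximation in general. The hardness starts from the recently proved Unique Games Theorem. No constant depends on the family or on its arity.

\medskip

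We also show that whenever a constant factor is achievable, plain independent randomized rounding loses only $2^{O(\log^* n)}$. Finally, for functions whose minimal true sets have bounded size, we turn the criterion into a single forbidden restriction.
\end{abstract}

\section{Introduction}
The \emph{min sum set cover problem (MSSC)} asks for an ordering of the vertices of a hypergraph that minimizes the sum, over the hyperedges, of the position of their first vertex. Feige, Lov\'asz and Tetali \cite{FLT04} showed that its approximation threshold is $4$.

In \textbf{generalized min sum set cover (GMSSC)}, due to Azar, Gamzu and Yin \cite{AGY09}, a hyperedge $e$ waits for $k_e$ of its vertices. Bansal, Gupta and Krishnaswamy \cite{BGK10} gave the first constant-factor approximation. After improvements in \cite{SW11,ISV14}, Bansal, Batra, Farhadi and Tetali \cite{BBFT21} reached $4.642$ by transforming an LP solution with a kernel and rounding each vertex independently. Bhangale and Zhang \cite{BZ26} sharpened this to $4.509$, and Sheng, Xu and Zhang \cite{SXZ26} recently obtained the optimal factor $4$.

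Counting is only one way to specify when a hyperedge is satisfied. In \textbf{submodular ranking}, where a hyperedge waits until a submodular function reaches a target, Azar and Gamzu \cite{AG11} showed that a logarithmic loss is unavoidable. Now that the constant for GMSSC is known, two broader questions remain. Which covering requirements allow a constant factor? And is the method behind these results, solving an LP and rounding its marginals, enough whenever any method is?

\subsection{Our results and techniques}
We answer both questions for all monotone requirements. A \emph{requirement} of arity $n$ is a monotone function $f:2^{[n]}\to\{0,1\}$ with $f(\emptyset)=0$ and $f([n])=1$. A set $S$ is \emph{true} if $f(S)=1$. Let $\cF$ be any family of requirements, finite or infinite, whose members can be evaluated in polynomial time from their descriptions.

An instance of the \textbf{min sum ordering problem} $\MSO(\cF)$ has vertices $v\in V$ with lengths $c_v>0$ and hyperedges $e\in E$ with weights $w_e>0$. Each hyperedge is a tuple of distinct vertices together with a requirement $f_e\in\cF$ on that tuple, and hyperedges may repeat. Given an ordering of $V$, the cover time of $e$ is the total length of the shortest prefix that makes $f_e$ true. The goal is to minimize the weighted sum of cover times. The case of one hyperedge, that of finding a shortest true set, is denoted $\Single(\cF)$.

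Our criterion concerns the rounding of one requirement at a time. Let $P_f$ be the set of $x\in[0,1]^n$ for which some random true set $S$ satisfies $\Pr[i\in S]\le x_i$ for all $i$. For $y\ge0$, let $R(y)$ contain each $i$ independently with probability $\min(1,y_i)$, and put $\bar f(y)=\Pr[f(R(y))=1]$. Let $\cD=\{0\}\cup\{2^{-j}:j\ge0\}$. A \emph{$G$-scheme} for $\cF$ is a random map $\Psi:\cD\to[0,1]$, applied to vectors coordinatewise, such that
\begin{equation}\label{eq:scheme}
\E[\Psi(p)]\le Gp\quad\forall\,p\in\cD,\qquad\qquad
\E[\bar f(\Psi(x))]\ge\tfrac12\quad\forall\,f\in\cF,\ x\in P_f\cap\cD^n .
\end{equation}
Thus a scheme sees only the marginal of a vertex. The \emph{rounding number} $g(\cF)\in[1,\infty]$ is the infimum of those $G\ge1$ for which a $G$-scheme exists.

\begin{theorem}\label{thm:main}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and let $\cF$ be any family of requirements. Then $\MSO(\cF)$ has a randomized polynomial time constant-factor approximation if and only if $\Single(\cF)$ has one and $g(\cF)<\infty$.
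\end{theorem}

Since $\Single(\cF)$ is a special case of $\MSO(\cF)$, this follows from the next two theorems. Their implicit constants are absolute.

\begin{theorem}\label{thm:alg}
A polynomial time $\beta$-approximation for $\Single(\cF)$ gives a randomized polynomial time $O(\beta\, g(\cF))$-approximation for $\MSO(\cF)$. The configuration LP for $\MSO(\cF)$ has integrality gap $\Theta(g(\cF))$.
\end{theorem}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every family $\cF$ and every constant $1\le\alpha<c\sqrt{g(\cF)}$, it is NP-hard to approximate $\MSO(\cF)$ within $\alpha$. This holds even with unit lengths and weights.
\end{theorem}

Theorem \ref{thm:hard} is the main contribution. It says that no efficient method, semidefinite programming included, can improve on the LP by more than a square root. The reduction uses the Unique Games Theorem, proved in the recent preprint \cite{UG26}. Without that result, our hardness statements hold under Khot's conjecture \cite{K02}.

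\medskip
\noindent\textbf{Independent rounding.} The simplest schemes multiply every marginal by a fixed number. Let $\iota(f)$ be the least $C\ge1$ with $\bar f(Cx)\ge1/2$ for all $x\in P_f$. Clearly $g(\cF)\le\sup_{f\in\cF}\iota(f)$, and the converse almost holds.

\begin{theorem}\label{thm:logstar}
Every $f\in\cF$ of arity $n$ satisfies $\iota(f)\le(192\,g(\cF))^{\log^*n+O(1)}$.
\end{theorem}

So if $\MSO(\cF)$ has a constant-factor approximation and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then independent rounding loses at most $2^{O(\log^*n)}$.

\medskip
\noindent\textbf{Bounded rank.} A requirement has \emph{rank} at most $r$ if its minimal true sets have at most $r$ elements. Rank one is MSSC. A \emph{restriction} of $f$ fixes some variables to $0$ and some to $1$. Let $\Match_k=\bigvee_{j=1}^k(a_j\wedge b_j)$, on $2k$ distinct variables.

\begin{theorem}\label{thm:rank}
Let $\cF$ have bounded rank. If for some $k$ no member of $\cF$ has $\Match_k$ as a restriction, then $\MSO(\cF)$ has a constant-factor approximation. Otherwise it is NP-hard to approximate within every constant.
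\end{theorem}

Our bounds do not give exact ratios for particular problems, such as min sum vertex cover. We also do not know whether the square root in Theorem \ref{thm:hard}, or the $\log^*n$ in Theorem \ref{thm:logstar}, is necessary.

\medskip
\noindent\textbf{Our approach.} We prove Theorem \ref{thm:hard} in the contrapositive. Assuming that factor $\alpha$ is not hard, we construct an $O(\alpha^2)$-scheme. The obstacle is that a Unique Games reduction does not normally reach the gap of an LP. Functions of low influence retain the pairwise correlations of the local distributions, just as Gaussian roundings of an SDP do. Adding a constant amount of noise does not remove this effect, since a constant correlation changes the joint probability of rare events by a polynomial factor.

We therefore use the reduction as an operation on distributions, and apply it many times. Represent a random set as $R(Z)$, where $Z$ is a random vector of rates. The failure of the reduction lets us replace $Z$ by a vector that fluctuates less, at the price of a factor $O(\alpha)$ in the marginals (Lemma \ref{lem:decouple}). After one application, a coordinate with mean $q$ has second moment at most $q^{4/3}$. Its correlation with the others is now polynomially small in $q$, which is far below the level $1/\log(1/q)$ at which correlation matters. After a second application, each rate exceeds a constant multiple of its budget only with tiny probability.

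\medskip
\noindent\textbf{Analysis.} The rare excesses cannot be ignored, because the arity is unbounded and every one of them may be needed. We split the random set into an independent sample and a sparse remainder. We then fix the sample and repeat the argument on the remainder. The remainders shrink geometrically, so the total loss stays $O(\alpha^2)$.

\subsection{Other Related Works}
Happach, Hellerstein and Lidbetter \cite{HHL22} reduce a wide class of min sum problems to a maximum density problem, at a loss of $4$. This gives a sufficient condition for approximability.

Several general theorems relate LP gaps to Unique Games hardness. Kumar, Manokaran, Tulsiani and Vishnoi \cite{KMTV11} treat monotone problems in which every constraint must be satisfied. That setting behaves differently: disjunctions of arity $r$ have threshold $r$ there, and at most $4$ here. Ene, Vondr\'ak and Wu \cite{EVW13} treat minimization CSPs containing the equality constraint, and Dalmau, Krokhin and Manokaran \cite{DKM18} study when those gaps are finite. Khot and Saket \cite{KS15} transfer LP gaps for maximization CSPs with a loss depending on the arity and the alphabet. For general CSPs the optimal relaxation is an SDP \cite{R08}. Ghoshal and Lee \cite{GL22} classify cardinality-constrained CSPs up to factors depending on the arity. For our question any such dependence would be fatal, since every finite family has a constant-factor approximation.

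We borrow several techniques. Rounding at doubling budgets is from \cite{BGK10}, and a configuration LP for GMSSC appears in \cite{ISV14}. The reduction follows the template of \cite{KKMO07} and is analyzed with the invariance principle \cite{MOO10}. Fixing an independent sample and recursing on a smaller remainder resembles the iteration in work on sunflowers and thresholds \cite{ALWZ21,FKNP21}.

\subsection{Organization}
Section \ref{sec:framework} sets up the LP and proves Theorem \ref{thm:alg}. Section \ref{sec:hard} derives Theorem \ref{thm:hard} from a decoupling lemma. That lemma is proved in Section \ref{sec:decouple}, using a moment bound from Section \ref{sec:moment}. Section \ref{sec:indep} proves Theorem \ref{thm:logstar}, and Section \ref{sec:explicit} gives examples and proves Theorem \ref{thm:rank}.

\section{The Basic Framework}\label{sec:framework}
For $y\ge0$, let $\up{y}$ be the smallest member of $\cD$ that is at least $\min(1,y)$. Then $\up y\le2y$. We often use that $R(y+y')$ stochastically dominates the union of independent copies of $R(y)$ and $R(y')$.

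\begin{fact}\label{fact:compact}
Suppose that for every finite set of pairs $(f,x)$ some random map satisfies \eqref{eq:scheme} for those pairs. Then a $G$-scheme exists. Also, the infimum defining $g(\cF)$ is attained when it is finite.
\end{fact}
\begin{proof}
The probability measures on the compact metric space $[0,1]^{\cD}$ form a weakly compact set, and each inequality in \eqref{eq:scheme} defines a closed subset.
\end{proof}

\noindent\textbf{The configuration LP.} Scale the lengths so that the smallest is $1$, and let $W=\sum_ew_e$. For a budget $B$, let $\LP(B)$ be the value of the following program, in which $S$ ranges over the true sets of $e$.
\begin{align*}
\text{Minimize}\quad\sum_ew_eu_e\qquad\text{subject to}\qquad
\sum_vc_vx_v&\le B,\qquad x,y,u\ge0,\\
u_e+\sum_Sy_{e,S}&\ge1\qquad\forall\,e,\\
\sum_{S\ni v}y_{e,S}&\le x_v\qquad\forall\,e,\ v\in e.
\end{align*}
The LP bound for the instance is $\Lambda=W+\sum_{j\ge0}2^j\,\LP(2^j)$, and the integrality gap is the supremum of $\OPT/\Lambda$. Let $U^*(B)$ be the weight that an optimal ordering leaves uncovered at time $B$. Then $\OPT=\int_0^\infty U^*(B)\,dB\ge W$ and $U^*(B)\ge\LP(B)$. As $U^*$ is non-increasing, $\Lambda\le3\,\OPT$.

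\medskip
\noindent\textbf{The algorithm.} It does not need to know a scheme, or the value of $g=g(\cF)$. Randomized subroutines are repeated until they fail with negligible probability.

\begin{algorithm}
\caption{Rounding at doubling budgets}\label{alg}
\begin{algorithmic}[1]
\For{$j=0,1,\ldots$ while $2^j<c(V)$}
\State Solve the LP approximately for budget $2^j$. \Comment{Lemma \ref{lem:solve}}
\State Let $E'$ be the set of uncovered hyperedges with $u_e\le1/2$.
\State Find a set $S_j$ that covers $3/4$ of the weight of $E'$. \Comment{Lemma \ref{lem:phase}}
\State Append the new vertices of $S_j$ to the ordering.
\EndFor
\State Append all remaining vertices.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:solve}
Given a $\beta$-approximation for $\Single(\cF)$ and $B=2^j$, one can find in polynomial time a feasible solution for budget $\beta B$ of value at most $\LP(B)+4^{-j}W$.
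\end{lemma}
\begin{proof}
We use approximate separation, as in \cite{CV02}. The dual for budget $\beta B$ maximizes $\sum_ea_e-\beta B\lambda$ over $a,b,\lambda\ge0$, subject to $a_e\le w_e$, $\sum_eb_{e,v}\le\lambda c_v$, and $a_e\le\sum_{v\in S}b_{e,v}$ for all true sets $S$ of $e$. Run the ellipsoid method with a target value $\gamma$, testing the last constraints only on the sets returned by the $\beta$-approximation. (If the vertices of price zero form a true set, use that set. Otherwise replace zero prices by tiny positive ones.)

If a point is accepted, then $(a,\beta b,\beta\lambda)$ is dual feasible and has value at least $\gamma$ for budget $B$, so $\gamma\le\LP(B)$. Otherwise the sets generated give a primal of polynomial size, with budget $\beta B$ and value at most $\gamma$. Binary search on $\gamma$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:phase}
Given a feasible solution for budget $B$ and a set $E'$ of hyperedges with $u_e\le1/2$, one can find in randomized polynomial time a set of length $O(gB)$ that covers at least $3/4$ of the weight of $E'$.
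\end{lemma}
\begin{proof}
Let $N=|V|$. For $e\in E'$, normalizing $y_e$ gives a random true set with marginals at most $2x$, and hence with expected length at most $2B$. Conditioned on having length at most $4B$, its marginals are at most $4x$. Define $\hat x_v=\up{\max(4x_v,1/N)}$ if $c_v\le4B$, and $\hat x_v=0$ otherwise. Then $\sum_vc_v\hat x_v\le16B$, and the restriction of $\hat x$ to each $e\in E'$ lies in $P_{f_e}$.

Let $\Psi_4$ be the sum of four independent copies of a $g$-scheme, and put
\[\Psi'(p)=\Big\langle p+\sum_{p'\in\cD,\ p'\le p}\Psi_4(p')\Big\rangle.\]
Then $\E[\Psi'(p)]\le18gp$. So $R(\Psi'(\hat x))$ has expected length at most $288gB$, and it misses each $e\in E'$ with probability at most $1/16$. By Markov's inequality, with probability at least $1/2$ it has length at most $1152gB$ and covers $3/4$ of the weight of $E'$. The same holds for some fixed outcome of $\Psi'$.

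On $\cD\cap[1/N,1]$, every outcome of $\Psi'$ is a non-decreasing self-map of a chain with at most $\log_2N+1$ elements. There are at most $4N^2$ such maps. We sample repeatedly with each of them, and return the shortest sample that covers enough weight, or $V$ if there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Regard the last line of Algorithm \ref{alg} as a final phase $j$ with $S_j=V$. Let $U_j$ be the weight uncovered after phase $j$, with $U_{-1}=W$. By the two lemmas,
\[U_j\le2\,\LP(2^j)+2\cdot4^{-j}W+U_{j-1}/4 .\]
Thus $X=\sum_j2^jU_{j-1}$ satisfies $X\le9W+4\sum_j2^j\LP(2^j)+X/2$, which gives $X\le18\Lambda$. The ordering costs at most $\sum_jc(S_j)U_{j-1}=O(\beta g)\Lambda$. Taking $\beta=1$ and ignoring running time, the gap is $O(g)$.

For the lower bound on the gap, let $1\le G<g$. By Fact \ref{fact:compact} there are finitely many pairs $(f_s,x_s)$ that admit no $G$-scheme. Let $T$ be the set of positive values occurring in the $x_s$. Consider the game in which one player picks $\psi\in[0,1]^T$, with $\psi(0)=0$, the other picks probability vectors $\lambda$ and $\kappa$, and the first player receives
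\[\sum_s\lambda_s\bar f_s(\psi(x_s))-\frac1G\sum_{p\in T}\kappa_p\frac{\psi(p)}p.\]
A mixed strategy that guarantees $1/2$ would be a $G$-scheme for these pairs. By the minimax theorem, some $\lambda,\kappa$ hold every $\psi$ below $1/2$. We may take them positive and rational.

Create $M$ vertices of length $\kappa_p/(pM)$ for each $p\in T$, and $M$ vertices of length $G$ for $p=0$. The hyperedges have total weight $1$: draw $s\sim\lambda$, and apply $f_s$ to distinct random vertices whose values are given by $x_s$. Setting $x_v=p$ on the vertices of value $p$ covers all hyperedges in the LP with budget $1$, so $\Lambda\le3$ in these units. A set of length at most $G/4$ has no vertex of value $0$, and its densities $\psi(p)$ satisfy $\sum_p\kappa_p\psi(p)/p\le G/4$. It therefore covers weight at most $3/4+o(1)$ as $M\to\infty$. Hence $\OPT\ge G/16-o(1)$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
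Fix $\cF$ and $\alpha\ge1$. In this section and the next we make the following assumption.
\begin{quote}
$(*)$ No polynomial time reduction maps 3SAT formulas to instances of $\MSO(\cF)$ with unit lengths and weights, together with a number $K$, so that $\OPT\le K$ for satisfiable formulas and $\OPT>\alpha K$ for unsatisfiable ones.
\end{quote}
Theorem \ref{thm:hard} states that $(*)$ implies $g(\cF)=O(\alpha^2)$. Put $A=145\alpha$. All random variables in this section have finite support.

Let $T$ be a finite set of \emph{types}. A \emph{scenario} $s=(f,I,t)$ consists of a requirement $f\in\cF$ of some arity $n$, a set $I\subseteq[n]$ of coordinates that are already present, and a type $t(i)\in T$ for each $i\notin I$. For a vector $y$ indexed by $[n]\setminus I$, let
\[\cov_s(y)=\Pr[f(I\cup R(y))=1].\]
The assumption $(*)$ is used only through the next lemma, which is proved in Section \ref{sec:decouple}.

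\begin{lemma}[Decoupling]\label{lem:decouple}
Let $p_t,\sigma_t\in(0,1)$ for $t\in T$, and let $m\ge2$ be an integer. Consider finitely many scenarios $s$, each with a random vector $Z^s$ with entries in $[0,1]$, such that $\E[\cov_s(Z^s)]\ge1/8$ and, for each coordinate $i$ of type $t$,
\[\E[Z^s_i]=p_t,\qquad\Var(Z^s_i)<\sigma_t\,p_t(1-p_t).\]
Then there are a random variable $\omega$, numbers $q_t(\omega)\in[p_t,1]$, and for each $s$ and each value of $\omega$ a random vector $Y^{s,\omega}$ with entries in $[0,1]$, such that:
\begin{enumerate}
\item[(i)] $\E_\omega[q_t(\omega)]\le Ap_t$ for every $t$;
\item[(ii)] for every $s$, every $\omega$ and every coordinate $i$ of type $t$,
\[\E[Y_i^{s,\omega}]\le q_t(\omega),\qquad\|Y_i^{s,\omega}\|_m\le q_t(\omega)^{1/(1+(m-1)\sigma_t)};\]
\item[(iii)] $\E_\omega\E[\cov_s(Y^{s,\omega})]\ge1/4$ for every $s$.
\end{enumerate}
\end{lemma}
Note that $\omega$ and $q$ are common to all the scenarios.

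\subsection{Splitting off an Independent Sample}
Let $x\in(0,\infty)^T$. A scenario $(f,I,t)$ is \emph{$x$-feasible} if some random set $J\subseteq[n]\setminus I$ satisfies $\Pr[i\in J]\le x_{t(i)}$ for all $i$ and $\Pr[f(I\cup J)=1]\ge1/2$. For $\psi\in[0,1]^T$ we write $R(\psi)$ for the independent sample in which coordinate $i$ has rate $\psi_{t(i)}$.

\begin{lemma}\label{lem:round}
Let $\theta\in(0,1)$, and consider finitely many $x$-feasible scenarios. There is a random variable $\omega$, which determines $\psi\in[0,1]^T$ and $x'\in(0,\infty)^T$, with
\[\E[\psi_t]\le O(\alpha^2/\theta)\,x_t,\qquad\E[x'_t]\le\theta x_t\qquad\forall\,t.\]
Moreover, for each scenario and each value of $\omega$ there is a random set $J'$ with $\Pr[i\in J']\le x'_{t(i)}$ for all $i$, such that
\[\Pr[f(I\cup R(\psi)\cup J')=1]\ge1/32.\]
This probability is over $\omega$ as well, and $R(\psi)$ and $J'$ are independent given $\omega$.
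\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:decouple} twice.

\smallskip
\noindent\emph{First application.} For types with $x_t\ge1/4$, set $q_t=1$ and move their coordinates into $I$. For the other types let $p_t=3x_t$. Take a scenario with witness $J$ and a remaining coordinate $i$, and write $r=\Pr[i\in J]$ and $p=p_{t(i)}$. Let $Z_i=1$ if $i\in J$, and $Z_i=(p-r)/(1-r)$ otherwise. Then $\E[Z_i]=p$ and
\[\Var(Z_i)=\frac{r(1-p)^2}{1-r}\le\frac{p(1-p)}3.\]
Since $R(Z)$ contains every remaining coordinate of $J$, the lemma applies with $\sigma_t=1/2$ and $m=2$. It gives a random variable $\omega_1$ and vectors $Y$. For all types $\E[q_t]\le3Ax_t$, and for each value of $\omega_1$,
\begin{equation}\label{eq:first}
\E[Y_i]\le q_{t(i)},\qquad\E[Y_i^2]\le q_{t(i)}^{4/3}.
\end{equation}
Call a scenario \emph{good} for $\omega_1$ if $\E[\cov_s(Y^{s,\omega_1})]\ge1/8$. By (iii), each scenario is good with probability at least $1/8$.

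\smallskip
\noindent\emph{Second application.} Fix $\omega_1$, and let
\[m=\lceil\log_2(12A^2/\theta)\rceil,\qquad q_*=(7m)^{-6}.\]
For types with $q_t\ge q_*$, which include those removed above, set $q'_t=q_t$ and $\psi_t=1$, and move their coordinates into $I$. This is justified because $R(\psi)$ contains all of them.

In a good scenario, take a remaining coordinate $i$ and write $q=q_{t(i)}$. Let $Z_i=Y_i+b_i(1-Y_i)$, where $b_i\in[0,1]$ makes the mean equal to $q$. By \eqref{eq:first},
\[\Var(Z_i)\le q^{4/3}<2q^{1/3}\cdot q(1-q).\]
Apply the lemma to the good scenarios with means $q_t$, with $\sigma_t=2q_t^{1/3}$, and with the above $m$. We obtain $\omega_2$, vectors $Y'$, and numbers $q'_t\in[q_t,1]$ with $\E[q'_t\mid\omega_1]\le Aq_t$. Since $\ln(1/q)\le(6/e)q^{-1/6}$ and $q<q_*$,
\[m\sigma_t\ln(1/q)\le\frac{12}{e}\,m\,q^{1/6}\le\frac{12}{7e}<\ln2.\]
Writing $q'=q'_{t(i)}$, property (ii) now gives
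\begin{equation}\label{eq:second}
\|Y'_i\|_m\le(q')^{1-m\sigma_t}\le q'\cdot q^{-m\sigma_t}\le2q'.
\end{equation}

\smallskip
\noindent\emph{The split.} Let $\omega=(\omega_1,\omega_2)$. For the remaining types put $\psi_t=\min(1,4q'_t)$, and for all types put $x'_t=2^{2-m}q'_t$. In a good scenario, draw $Y'$ and let $J'$ be the independent sample with rates $Y'_i\cdot\mathbf 1[Y'_i>4q'_{t(i)}]$. In the other scenarios let $J'=\emptyset$. By \eqref{eq:second},
\[\Pr[i\in J']\le\frac{\E[(Y'_i)^m]}{(4q')^{m-1}}\le2^{2-m}q'.\]
Given $Y'$, the set $R(\psi)\cup J'$ dominates $R(Y')$. So by (iii), the requirement is satisfied with probability at least $\frac18\cdot\frac14$. Finally,
\[\E[x'_t]\le2^{2-m}\cdot3A^2x_t\le\theta x_t,\qquad
\E[\psi_t]\le\E[4q'_t+q_t/q_*]\le\big(12A^2+3A(7m)^6\big)x_t .\]
As $m=O(\log(A/\theta))$, we have $m^6=O(A/\theta)$, and the lemma follows.
\end{proof}

\subsection{Removing the Remainder}
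\begin{proof}[Proof of Theorem \ref{thm:hard}]
By Fact \ref{fact:compact}, it suffices to find an $O(\alpha^2)$-scheme for finitely many pairs $(f_s,x_s)$, of arity at most $n$, say. Let $T\subseteq\cD$ be the set of values that occur, and let the type of a coordinate be its value. Put $x^{(0)}_t=t$ for $t>0$ and $x^{(0)}_0=\epsilon$, where $\epsilon\in(0,1)$ is chosen below. With $I=\emptyset$, every pair gives an $x^{(0)}$-feasible scenario.

We perform rounds $j=1,\ldots,k$, where $2^k\ge16n$. Let $N_j=32(j+3)$. In round $j$, list \emph{all} scenarios that come from one of our pairs and some set $I$, and that are $x^{(j-1)}$-feasible. Apply Lemma \ref{lem:round} to this finite list with $\theta=1/(2N_j)$, and draw $N_j$ independent copies of its variable $\omega$. Let $x^{(j)}$ be the sum of the $N_j$ resulting vectors $x'$. Then $\E[x^{(j)}_t]\le2^{-j}x_t^{(0)}$.

Define $\Psi(t)=1-\prod(1-\psi_t)$, where the product is over all copies in all rounds. We have
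\[\E[\Psi(t)]\le\sum_{j\ge1}O(\alpha^2N_j^2)\,2^{-(j-1)}x^{(0)}_t\le Gx_t^{(0)}\]
for some $G=O(\alpha^2)$ that does not depend on the pairs or on $\epsilon$.

Now fix a pair, with requirement $f$. Let $I_j$ be the union of independent samples $R(\psi)$, one for each copy in rounds $1,\ldots,j$. The variables $\omega$ were generated without looking at these samples. So, given all of them, $I_k$ is distributed as $R(\Psi)$.

Say that the pair is \emph{alive} after round $j$ if its scenario with $I=I_j$ is $x^{(j)}$-feasible. Condition on the first $j-1$ rounds, and suppose that the pair is alive. Its scenario is then on the list for round $j$. Let $J^*$ be the union of independent sets $J'$ for the $N_j$ copies. Then
\[\Pr[f(I_j\cup J^*)=0]\le(31/32)^{N_j}\le e^{-(j+3)}.\]
Given the variables $\omega$ of this round, $J^*$ is independent of $I_j$ and has marginals at most $x^{(j)}$. By Markov's inequality, except with probability $2e^{-(j+3)}$ over these variables and $I_j$, the set $J^*\setminus I_j$ witnesses that the pair is still alive. Summing over $j$, the pair is alive after round $k$ with probability at least $7/8$.

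Also, $\sum_ix^{(k)}_{t(i)}<1/2$ with probability at least $1-2n2^{-k}\ge7/8$. When both events occur, the final witness is empty with probability greater than $1/2$, and it completes a true set with probability at least $1/2$. This forces $f(I_k)=1$. Thus $R(\Psi)$ is true with probability at least $3/4$.

Finally, reset $\Psi(0)$ to $0$, and set $\Psi=0$ outside $T$. This loses at most $nG\epsilon$ in probability, which is at most $1/4$ for small $\epsilon$. We have a $G$-scheme for the given pairs.
\end{proof}

\section{Decoupling via Unique Games}\label{sec:decouple}
This section proves Lemma \ref{lem:decouple}. A unique game is a bipartite graph with a bijection $\pi_{uv}$ of an alphabet $\Sigma$ on each edge $(u,v)$. A labeling $\ell$ satisfies the edge if $\pi_{uv}(\ell(v))=\ell(u)$. The value of the game is the largest fraction of edges that a labeling satisfies.

\begin{theorem}[\cite{UG26}, Theorem 1.1]\label{thm:ug}
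For all $\eta,\delta\in(0,1/2)$ there are a finite alphabet and a polynomial time reduction from 3SAT to unique games over it, such that satisfiable formulas give value at least $1-\eta$ and unsatisfiable formulas give value at most $\delta$.
\end{theorem}

Let $\mu_p$ be the $p$-biased measure on a finite cube $\{0,1\}^D$. Expand $F:\{0,1\}^D\to[0,1]$ in the orthonormal Fourier basis for $\mu_p$, and put
\[\Inf_j^{\le d}(F)=\sum_{S\ni j,\ |S|\le d}\hat F(S)^2.\]
We call $F$ \emph{$(\tau,d)$-quasirandom} if all these influences are at most $\tau$. The following bound is proved in Section \ref{sec:moment}.

\begin{lemma}\label{lem:moment}
Let $Z\in[0,1]$ be finitely supported, with mean $p\in(0,1)$ and variance less than $\sigma p(1-p)$, where $\sigma<1$. For every integer $m\ge2$ and every $\epsilon>0$ there are $\tau,d$ with the following property. Let $D$ be a finite set and $(Z_j)_{j\in D}$ independent copies of $Z$. Given these, let $X_j$ be independent bits with means $Z_j$. If $F$ is $(\tau,d)$-quasirandom for $\mu_p$, then $Y=\E[F(X)\mid(Z_j)_j]$ satisfies
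\[\E[Y^m]\le(\E_{\mu_p}F)^{m/(1+(m-1)\sigma)}+\epsilon .\]
\end{lemma}

Take the data of Lemma \ref{lem:decouple}. We may assume that there is at least one type and one scenario. Let $n$ bound the arities. Choose $\tau,d$ so that Lemma \ref{lem:moment} holds for each of the finitely many variables $Z^s_i$, with $\sigma=\sigma_t$ and $\epsilon=p_t^m$ for its type $t$.

A \emph{table} is a tuple $F=(F_t)_{t\in T}$ of $[0,1]$-valued functions on a common cube $\{0,1\}^D$, of any dimension. It is quasirandom if each $F_t$ is $(\tau,d)$-quasirandom for $\mu_{p_t}$. Write $\E F_t$ for the mean under $\mu_{p_t}$.

For a scenario $s$, generate a binary matrix $X$, with rows $X_i$ for $i\notin I$ and columns indexed by $D$, as follows. For each column draw an independent copy of $Z^s$, and then draw the entries independently with these means. Let $Y_i^{s,F}$ be the expectation of $F_{t(i)}(X_i)$ given the copies of $Z^s$. The rows are independent given those copies, and $\cov_s$ is multilinear, so
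\begin{equation}\label{eq:rows}
\E\big[\cov_s\big((F_{t(i)}(X_i))_i\big)\big]=\E[\cov_s(Y^{s,F})].
\end{equation}
For probability vectors $\lambda$ on the scenarios and $\kappa$ on the types, define
\[\Phi_{\lambda,\kappa}(F)=\sum_s\lambda_s\,\E[\cov_s(Y^{s,F})]-\frac1{144\alpha}\sum_t\kappa_t\frac{\E F_t}{p_t}.\]

\begin{claim}\label{cl:game}
For all positive $\lambda,\kappa$, some quasirandom table has $\Phi_{\lambda,\kappa}(F)\ge1/3$.
\end{claim}
\begin{proof}
Suppose not. We give a reduction that contradicts $(*)$. Let $H=1+\sum_t\kappa_t/p_t$. Choose an integer $L$ and numbers $\eta,\delta$ such that
\[H\big((7/8)^L+n\eta\big)\le\frac12,\qquad\delta<\frac{\tau^2}{400\,d\,|T|}.\]
Take a game from Theorem \ref{thm:ug}, with $N$ edges and no isolated vertices. Let $D=\Sigma\times[L]$, and let each $\pi_{uv}$ act on $D$ through the first component. Let $M$ be a large constant, and call $MN$ vertices one \emph{unit}.

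\smallskip
\noindent\emph{The instance.} For every right vertex $v$ of the game, every type $t$ and every $a\in\{0,1\}^D$, create a group $(v,t,a)$ of
\[\deg(v)\cdot\big\lceil M(\kappa_t/p_t)\mu_{p_t}(a)\big\rceil\]
vertices. Add $n$ special vertices. For large $M$ there are at most $H$ units in all.

A random hyperedge is generated as follows. Draw $s=(f,I,t)\sim\lambda$ and its matrix $X$. Draw a left vertex $u$ with probability proportional to its degree, and independent uniform neighbors $v_i$ of $u$ for $i\notin I$. Assign to each $i\in I$ the $i$th special vertex, and to each $i\notin I$ a uniform vertex of the group $(v_i,t(i),X_i\circ\pi_{uv_i})$. The requirement is $f$.

For large $M$, two of these vertices coincide with arbitrarily small probability, and we discard such outcomes. There are polynomially many outcomes, each of at least inverse polynomial probability. So we can represent their probabilities by polynomially bounded multiplicities, with an arbitrarily small constant relative error. The real numbers involved are constants, and rational approximations to them are built into the reduction. The estimates below leave room for these errors.

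\smallskip
\noindent\emph{Satisfiable formulas.} Let $\ell$ satisfy a $1-\eta$ fraction of the edges. For $l\in[L]$, let $S_l$ be the union of the groups $(v,t,a)$ with $a(\ell(v),l)=1$. Its size tends to $\sum_t\kappa_t=1$ unit as $M$ grows. Order the special vertices first, then $S_1,\ldots,S_L$, and then the rest.

With probability at least $1-n\eta$, all the edges $(u,v_i)$ are satisfied. In that case the vertex assigned to $i$ lies in $S_l$ exactly when $X_i(\ell(u),l)=1$. These $L$ columns are independent, and each completes a true set with probability at least $1/8$. The first such column therefore has expected index at most $8$. Hyperedges with a violated edge, or with no such column, contribute at most half a unit to the average. So the average cover time is at most $9$ units.

\smallskip
\noindent\emph{Unsatisfiable formulas.} Suppose that some ordering has average cover time at most $9\alpha$ units. Then a set $S$ of at most $18\alpha$ units covers half of the hyperedges. Let $F_{v,t}(a)$ be the fraction of the group $(v,t,a)$ that lies in $S$. For each left vertex $u$, define a table $F_u$ by
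\[F_{u,t}(a)=\E_{v\sim u}[F_{v,t}(a\circ\pi_{uv})].\]
The bound on $|S|$ gives $\E_u\sum_t(\kappa_t/p_t)\E F_{u,t}\le18\alpha$. Given $u$, $s$ and $X$, the vertices assigned to the coordinates $i\notin I$ lie in $S$ independently, with probabilities $F_{u,t(i)}(X_i)$. Hence \eqref{eq:rows} gives
\[\E_u[\Phi_{\lambda,\kappa}(F_u)]\ge0.49-\tfrac18>\tfrac13+\tfrac1{100}.\]
Every table has $\Phi_{\lambda,\kappa}\le1$, and we supposed that quasirandom tables have $\Phi_{\lambda,\kappa}<1/3$. So $F_u$ fails to be quasirandom with probability at least $1/100$.

For such a $u$, pick $t$ and $j\in D$ with $\Inf_j^{\le d}(F_{u,t})>\tau$, and label $u$ by the first component of $j$. Influences are convex and at most $1$. So for at least a $\tau/2$ fraction of the neighbors $v$, the coordinate $\pi_{uv}^{-1}(j)$ has low-degree influence at least $\tau/2$ in $F_{v,t}$. For each $v$, at most $2d|T|/\tau$ coordinates have this much influence in some $F_{v,t}$. Label $v$ by the first component of a random one of them. In expectation this satisfies at least a $\frac1{100}\cdot\frac\tau2\cdot\frac\tau{2d|T|}>\delta$ fraction of the edges, which is impossible.

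Thus the average cover time exceeds $9\alpha$ units, and we have contradicted $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decouple}]
The function $\Phi_{\lambda,\kappa}(F)$ is affine in $(\lambda,\kappa)$, with coefficients bounded uniformly over all tables. By Claim \ref{cl:game} and the minimax theorem, there is a finitely supported distribution on quasirandom tables whose expected value is at least $1/4$ for all $\lambda,\kappa$. Let $\omega=F$ be drawn from it. Taking point masses for $\lambda$ and $\kappa$ gives (iii), and also $\E_\omega[\E F_t]\le144\alpha p_t$.

Put $q_t=\min(1,\E F_t+p_t)$, so that (i) holds. For a coordinate $i$ of type $t$ we have $\E[Y_i^{s,F}]=\E F_t\le q_t$. Let $r=m/(1+(m-1)\sigma_t)\in[1,m]$. By Lemma \ref{lem:moment},
\[\E[(Y_i^{s,F})^m]\le(\E F_t)^r+p_t^m\le(\E F_t+p_t)^r .\]
The left side is also at most $1$, and (ii) follows.
\end{proof}

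\section{A Moment Bound for Quasirandom Functions}\label{sec:moment}
Lemma \ref{lem:moment} combines two known results. For a multilinear polynomial $Q=\sum_Sc_S\prod_{j\in S}z_j$, let $T_\rho Q$ have coefficients $\rho^{|S|}c_S$. Let $\Gamma$ be a standard Gaussian vector, and let $[y]$ be the point of $[0,1]$ nearest to $y$.

\begin{theorem}[Invariance principle, \cite{MOO10}, Theorem 3.20]\label{thm:moo}
Fix a finitely supported law with mean $0$ and variance $1$, a number $\rho\in(0,1)$, and $\epsilon'>0$. There are $\tau,d$ with the following property. Let $\xi$ have independent coordinates with this law. Let $Q$ satisfy $\sum_Sc_S^2\le1$, and $\sum_{S\ni j,\,|S|\le d}c_S^2\le\tau$ for all $j$. Then $T_\rho Q(\xi)$ and $T_\rho Q(\Gamma)$ are within L\'evy distance $\epsilon'$, and their expected squared distances to $[0,1]$ differ by at most $\epsilon'$.
\end{theorem}

The second result is Nelson's inequality \cite{N73}. The Ornstein--Uhlenbeck operator $U_\rho$, which agrees with $T_\rho$ on multilinear polynomials, satisfies $\|U_{\sqrt\sigma}H\|_m\le\|H\|_{1+(m-1)\sigma}$ for functions $H$ on Gaussian space.

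\begin{proof}[Proof of Lemma \ref{lem:moment}]
Write $\Var(Z)=\rho p(1-p)$, so that $\rho<\sigma$. If $\rho=0$ then $Y=\E F$ and the bound is clear, so assume $\rho>0$. Let $Q$ be the Fourier expansion of $F$, as a polynomial in the variables $(X_j-p)/\sqrt{p(1-p)}$. By multilinearity, $Y=T_{\sqrt\rho}Q(\xi)$, where $\xi_j=(Z_j-p)/\sqrt{\Var(Z)}$.

Let $Q_1=T_{\sqrt{\rho/\sigma}}\,Q$, and let $H=[Q_1]$ on Gaussian space. On the biased cube $Q_1$ is an average of values of $F$, so it lies in $[0,1]$. Theorem \ref{thm:moo} for the standardized bits therefore gives $\|Q_1-H\|_2\le\sqrt{\epsilon'}$ on Gaussian space. Since $U_{\sqrt\sigma}$ is a contraction,
\[\E H\le\E F+\sqrt{\epsilon'},\qquad\|T_{\sqrt\rho}Q-U_{\sqrt\sigma}H\|_2\le\sqrt{\epsilon'}.\]
The function $y\mapsto[y]^m$ is non-decreasing and $m$-Lipschitz, with values in $[0,1]$. So Theorem \ref{thm:moo} for $\xi$ gives
\[\E[Y^m]\le\E\big([T_{\sqrt\rho}Q(\Gamma)]^m\big)+(m+1)\epsilon'\le\|U_{\sqrt\sigma}H\|_m^m+m\sqrt{\epsilon'}+(m+1)\epsilon'.\]
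By Nelson's inequality and $0\le H\le1$, the first term on the right is at most $(\E H)^{m/(1+(m-1)\sigma)}$. It remains to take $\epsilon'$ small enough.
\end{proof}

\section{Independent Rounding}\label{sec:indep}
To prove Theorem \ref{thm:logstar}, we remove the shared randomness from a scheme in stages. Assume $g=g(\cF)<\infty$, and fix $f\in\cF$ and $x\in P_f$. A \emph{$(K,C)$-mixture} is a random vector $y\in[0,1]^n$ that takes at most $K$ values, with $\E[y]\le Cx$ and $\E[\bar f(y)]\ge1/2$.

\begin{lemma}\label{lem:shrink}
If a $(K,C)$-mixture exists, then so does a $(\lfloor\log_2K\rfloor+3,\ 192gC)$-mixture.
\end{lemma}
\begin{proof}
Discard the values of $y$ that have probability below $1/(4K)$. Let the others be $y^k$, with probabilities $\lambda_k$. Then $\sum_k\lambda_k\bar f(y^k)\ge1/4$.

Draw $\gamma$ uniformly from $[0,1]^n$, and let $S_k=\{i:\gamma_i\le y_i^k\}$, which is distributed as $R(y^k)$. With probability at least $1/8$ we have $\sum_k\lambda_kf(S_k)\ge1/8$. In that case, choosing a true $S_k$ with probability proportional to $\lambda_k$ shows that the vector
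\[z_i=\Big\langle8\sum_{k:\,i\in S_k}\lambda_k\Big\rangle\]
lies in $P_f$. Each $z_i$ depends only on $\gamma_i$, and $\E[z_i]\le16Cx_i$. The positive values of $z_i$ belong to $\cD\cap[1/K,1]$, a set of $\lfloor\log_2K\rfloor+1$ numbers.

For a non-negative function $\psi$ on this set, extended by $\psi(0)=0$, let $(L\psi)_i=\E_\gamma[\psi(z_i)]$. The map $L$ is linear. Let $\Psi$ be a $g$-scheme. Given $\Psi$, the set $R(\Psi(z))$ has independent coordinates when $\gamma$ is random, so it is distributed as $R(L\Psi)$. Hence $\E[\bar f(L\Psi)]\ge1/16$ and $\E[L\Psi]\le16gCx$.

Let $\Psi^*$ be the sum of $12$ independent copies of $\Psi$. As $(15/16)^{12}<1/2$, we get $\E[\bar f(L\Psi^*)]\ge1/2$. The vector $(\Psi^*,\bar f(L\Psi^*))$ has $\lfloor\log_2K\rfloor+2$ relevant coordinates. By Carath\'eodory's theorem, its mean is also the mean of a distribution on at most $\lfloor\log_2K\rfloor+3$ of its values. Under that distribution, $\min(1,L\Psi^*)$ is the required mixture.
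\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logstar}]
By Carath\'eodory's theorem, $x$ dominates a convex combination of at most $n+1$ indicator vectors of true sets. This is an $(n+1,1)$-mixture. After $\log^*n+O(1)$ applications of Lemma \ref{lem:shrink}, we have an $(8,C)$-mixture with $C=(192g)^{\log^*n+O(1)}$. One of its values $y$ has probability at least $1/32$ and satisfies $\bar f(y)\ge1/4$. Then $y\le32Cx$, and so $\bar f(96Cx)\ge1-(3/4)^3>1/2$.
\end{proof}

\section{Explicit Families}\label{sec:explicit}
\subsection{Two Simple Bounds}
The first bound is the knapsack cover argument of \cite{CFLP00,BGK10}. It places GMSSC on the tractable side of Theorem \ref{thm:main}.

\begin{claim}
If $f(S)=\mathbf 1[\sum_{i\in S}a_i\ge b]$ with $a\ge0$, then $\iota(f)\le4$.
\end{claim}
\begin{proof}
Let $x\in P_f$ and $H=\{i:x_i\ge1/4\}$, so that $H\subseteq R(4x)$. We may assume $b'=b-\sum_{i\in H}a_i>0$. Give each $i\notin H$ the weight $\min(a_i,b')$. Every true set has weight at least $b'$ outside $H$. So the weight of $R(4x)\setminus H$ has some mean $\mu\ge4b'$, and variance at most $b'\mu$. By Chebyshev's inequality, it is below $b'$ with probability at most $b'\mu/(\mu-b')^2\le4/9$.
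\end{proof}

\begin{claim}\label{cl:disjoint}
Suppose that a restriction of some $f\in\cF$ has $k$ pairwise disjoint true sets, and that sampling its variables independently at rate $p$ gives a true set with probability at most $1/4$. Then $g(\cF)\ge pk/8$.
\end{claim}
\begin{proof}
Give the fixed variables their values, and give the free variables the value $\up{1/k}\le2/k$. This is a point of $P_f$. On it, a $G$-scheme succeeds with probability at most
\[\tfrac14+\Pr[\Psi(\up{1/k})>p]\le\tfrac14+2G/(pk).\qedhere\]
\end{proof}

For $\Match_k$ we can take $p=1/(2\sqrt k)$, so $g\ge\sqrt k/16$. As another example, fix $\gamma>1$ and require $\sum_{j=1}^k(|S\cap B_j|/|B_j|)^\gamma\ge1$, where the $B_j$ are large disjoint blocks. Taking $p=k^{-1/\gamma}/2$ gives $g\ge k^{1-1/\gamma}/16$. So this family is hard to approximate within every constant for each $\gamma>1$, although its rounding number is at most $4$ for $\gamma=1$.

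\subsection{Requirements of Bounded Rank}
\begin{lemma}\label{lem:ramsey}
For all $r,k$ there is an $N$ with the following property. Let $h$ be a requirement of rank at most $r$ with no restriction equal to $\Match_k$. Let $S_1,\ldots,S_N$ be disjoint true sets of size at most $r$. Then their union contains a true set of size at most $r$ that has at most one element in each $S_j$.
\end{lemma}
\begin{proof}
Call the sets $S_j$ blocks, and number the elements within each block. By Ramsey's theorem, for large $N$ we can keep $r+k$ blocks of equal size that are homogeneous in the following sense. For each $l\le r$, the restriction of $h$ to the union of any $l$ kept blocks, taken in order and with all other variables set to $0$, is the same function.

Among the true sets of size at most $r$ inside the kept blocks, choose $S$ to minimize the size $a$ of its largest intersection with a block. Subject to that, minimize the number $b$ of blocks in which it has $a$ elements. Suppose $a\ge2$. A subset of the kept blocks is false if it has at most $a$ elements in every block and exactly $a$ in fewer than $b$ blocks. Indeed, a minimal true subset of it would contradict the choice of $S$.

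Pick a block in which $S$ has $a$ elements. By homogeneity, we may move the earlier parts of $S$ to the first kept blocks and the later parts to the last ones. Call the union of these parts $S_0$. At least $k$ blocks lie in between. In $k$ of them we obtain sets $A_1,\ldots,A_k$ of size $a$ such that each $S_0\cup A_j$ is true.

Fix $S_0$ and all but two elements of each $A_j$ to $1$. Leave these $k$ pairs free, and fix everything else to $0$. If some pair is fully present, the resulting set is true. If none is, the set has $a$ elements in only $b-1$ blocks, and so it is false. This restriction is $\Match_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
If every $\Match_k$ occurs as a restriction, then $g(\cF)=\infty$ by Claim \ref{cl:disjoint}, and Theorem \ref{thm:hard} applies.

Suppose instead that $\Match_k$ does not occur and that the rank is at most $r$. Then $\Single(\cF)$ can be solved by enumeration. By Theorem \ref{thm:alg}, it remains to bound $\iota(f)$. Take $N$ from Lemma \ref{lem:ramsey}, and let $N'=4r^rN$ and $C=\max(N^2r,2N',16)$.

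Let $x\in P_f$ and $H=\{i:x_i\ge1/C\}$, so that $H\subseteq R(Cx)$. We may assume that $H$ is not true. Let $h$ be obtained from $f$ by fixing $H$ to $1$. Draw a minimal true set of $f$ with marginals at most $x$, and delete $H$ from it. The result is a true set of $h$, of size between $1$ and $r$. Two independent draws intersect with probability at most $r/C$, so $N$ draws are pairwise disjoint with probability at least $1/2$.

Choose a uniform element from each draw. These elements are independent, with a common law $\nu\le x$. By Lemma \ref{lem:ramsey}, $N$ of them form a true set of $h$ with probability at least $r^{-r}/2$. So $N'$ of them do with probability at least $1-e^{-2}>3/4$.

Now let the number of samples from $\nu$ be Poisson with mean $C$. By Chebyshev's inequality it is at least $N'$ with probability at least $3/4$. Each $i$ is then sampled independently, with probability $1-e^{-C\nu_i}\le Cx_i$. Hence $\bar f(Cx)\ge1/2$.
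\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics}, 194(3), 2021.

\bibitem{AG11} Y.~Azar and I.~Gamzu. Ranking with submodular valuations. In \emph{SODA}, 2011.

\bibitem{AGY09} Y.~Azar, I.~Gamzu, and X.~Yin. Multiple intents re-ranking. In \emph{STOC}, 2009.

\bibitem{BBFT21} N.~Bansal, J.~Batra, M.~Farhadi, and P.~Tetali. Improved approximations for min sum vertex cover and generalized min sum set cover. In \emph{SODA}, 2021. arXiv:2007.09172.

\bibitem{BGK10} N.~Bansal, A.~Gupta, and R.~Krishnaswamy. A constant factor approximation algorithm for generalized min-sum set cover. In \emph{SODA}, 2010.

\bibitem{BZ26} A.~Bhangale and Y.~Zhang. A 4.509-approximation algorithm for generalized min sum set cover. In \emph{ICALP}, 2026. arXiv:2605.10031.

\bibitem{CFLP00} R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

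\bibitem{CV02} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures \& Algorithms}, 20(3), 2002.

\bibitem{DKM18} V.~Dalmau, A.~Krokhin, and R.~Manokaran. Towards a characterization of constant-factor approximable finite-valued CSPs. \emph{Journal of Computer and System Sciences}, 97, 2018.

\bibitem{EVW13} A.~Ene, J.~Vondr\'ak, and Y.~Wu. Local distribution and the symmetry gap: approximability of multiway partitioning problems. In \emph{SODA}, 2013.

\bibitem{FLT04} U.~Feige, L.~Lov\'asz, and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 40(4), 2004.

\bibitem{FKNP21} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Annals of Mathematics}, 194(2), 2021.

\bibitem{GL22} S.~Ghoshal and E.~Lee. A characterization of approximability for biased CSPs. In \emph{STOC}, 2022. arXiv:2201.04617.

\bibitem{HHL22} F.~Happach, L.~Hellerstein, and T.~Lidbetter. A general framework for approximating min sum ordering problems. \emph{INFORMS Journal on Computing}, 34(3), 2022.

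\bibitem{ISV14} S.~Im, M.~Sviridenko, and R.~van der Zwaan. Preemptive and non-preemptive generalized min sum set cover. \emph{Mathematical Programming}, 145, 2014.

\bibitem{K02} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, 2002.

\bibitem{KKMO07} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM Journal on Computing}, 37(1), 2007.

\bibitem{KS15} S.~Khot and R.~Saket. Approximating CSPs using LP relaxation. In \emph{ICALP}, 2015.

\bibitem{KMTV11} A.~Kumar, R.~Manokaran, M.~Tulsiani, and N.~Vishnoi. On LP-based approximability for strict CSPs. In \emph{SODA}, 2011.

\bibitem{MOO10} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics}, 171(1), 2010.

\bibitem{N73} E.~Nelson. The free Markoff field. \emph{Journal of Functional Analysis}, 12, 1973.

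\bibitem{UG26} OpenAI. The Unique Games Theorem. Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{R08} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? In \emph{STOC}, 2008.

\bibitem{SXZ26} X.~Sheng, C.~Xu, and R.~Zhang. A tight 4-approximation for generalized min-sum set cover via bidirectional kernel rounding. arXiv:2612.46663.

\bibitem{SW11} M.~Skutella and D.~Williamson. A note on the generalized min-sum set cover problem. \emph{Operations Research Letters}, 39(6), 2011.

\end{thebibliography}

\end{document}
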